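\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\subset\subset}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\so}{\mathrm{so}}
\newcommand{\SO}{\mathrm{SO}}

\title[Pfaffian systems with distributional coefficients]{Pfaffian systems with distributional coefficients: the optimal Sobolev range and the fundamental theorem of surface theory}
\author{Claude}
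\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We solve Pfaffian systems $\dd P=P\Omega$ whose antisymmetric coefficients are distributions of negative order. On a simply connected domain of any dimension, the compatibility condition yields a solution in $W^{s,p}_\loc$ whenever $s\ge 2/3$ and $sp\ge2$, and it fails to do so for every other pair of exponents. The known theorem for square-integrable coefficients is the case $(s,p)=(1,2)$. We also characterize the forms $P^{-1}\dd P$, down to the endpoint $P\in W^{2/3,3}_\loc$. This gives a fundamental theorem of surface theory for immersions of class $W^{1+2/3,3}_\loc$, in any dimension and codimension, and a weak compactness theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $U\subset\R^n$, $n\ge2$, be open, and let $\Omega=\Omega_i\,\dd x^i$ be a one-form with values in the antisymmetric matrices $\so(m)$. We study the Pfaffian system
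\begin{equation}\label{eq:Pfaff}
  \dd P=P\Omega
\end{equation}
for a map $P\colon U\to\SO(m)$. For smooth $\Omega$, it is locally solvable exactly when
\begin{equation}\label{eq:Comp}
  \dd\Omega+\Omega\wedge\Omega=0 .
\end{equation}
Litzinger \cite{Lit} showed, for $n=2$, that this compatibility condition still produces a solution $P\in W^{1,2}_\loc$ when $\Omega\in L^2$. Since \eqref{eq:Comp} is quadratic, $L^2$ has been regarded as the end of the scale \cite{Lit,Li}. Our aim is to go below it, to coefficients that need not be functions or measures, and to find the exact range of Sobolev exponents in which \eqref{eq:Comp} implies solvability.

Let $0<s\le1$, $1\le p<\infty$, and $1/p+1/p'=1$. We call $(s,p)$ \emph{admissible} if
\[
  s\ge\tfrac23\qquad\text{and}\qquad sp\ge2 .
\]
For such a pair, $X^{s,p}(U)$ denotes the space of distributional one-forms
\begin{equation}\label{eq:X}
  \Omega=\dd\alpha+\beta,\qquad \alpha\in W^{s,p}_\loc(U),\quad \beta\in L^{sp}_\loc(U)\cap W^{1-s,p'}_\loc(U),
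\end{equation}
where the function $\alpha$ and the one-form $\beta$ take values in $\so(m)$. Thus $X^{1,p}=L^p_\loc$. For $n=2$, the space $X^{2/3,3}$ consists of the forms $\Omega\in W^{-1/3,3}_\loc$ with $\dd\Omega\in W^{-2/3,3/2}_\loc$; see Remark~\ref{rem:intrinsic}. If $\Omega_t$ is the mollification of $\Omega\in X^{s,p}$ at scale $t$, then
\begin{equation}\label{eq:wedge}
  \Omega\wedge\Omega:=\lim_{t\to0}\Omega_t\wedge\Omega_t
\end{equation}
exists in the sense of distributions, and it is the pointwise product when $\Omega\in L^2_\loc$. The product $P\Omega$ is defined by the duality of $H^{1/2}$ and $H^{-1/2}$. Our main result is the following.

\begin{theorem}\label{thm:Pfaff}
Let $U\subset\R^n$ be open, connected, and simply connected, and let $(s,p)$ be admissible.
\begin{enumerate}
\item[(i)] If $\Omega\in X^{s,p}(U)$ satisfies \eqref{eq:Comp}, then \eqref{eq:Pfaff} has a solution $P\in W^{s,p}_\loc(U,\SO(m))$. Every solution in $H^{1/2}_\loc(U,\SO(m))$ equals $CP$ for a constant $C\in\SO(m)$.
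\item[(ii)] Assume also that $s>2/3$ or $p=3$. Then for every $P\in W^{s,p}_\loc(U,\SO(m))$ the form $\Omega=P^{-1}\dd P$ lies in $X^{s,p}(U)$ and satisfies \eqref{eq:Pfaff} and \eqref{eq:Comp}.
\end{enumerate}
\end{theorem}

In particular, $P\mapsto P^{-1}\dd P$ is a bijection from $W^{2/3,3}_\loc(U,\SO(m))$, modulo constant rotations, onto the solutions of \eqref{eq:Comp} in $X^{2/3,3}(U)$. No smallness or continuity is assumed. A version for $P\in C^{0,\gamma}$, $\gamma>2/3$, is given in Remark~\ref{rem:Holder}. Part (i) fails for every pair that is not admissible, already with $\beta=0$.

\begin{theorem}\label{thm:Sharp}
Let $n\ge2$, $m\ge3$, and suppose that $s<2/3$ or $sp<2$. Then there is $\alpha\in W^{s,p}_\loc(\R^n,\so(m))$ such that $\Omega=\dd\alpha$ has the following properties. The limit \eqref{eq:wedge} exists and is zero, so that \eqref{eq:Comp} holds in $\R^n$. The form $\Omega$ is smooth in $V=\{x_1^2+x_2^2>1\}$, and no measurable $P\colon V\to\SO(m)$ solves \eqref{eq:Pfaff} in $V$.
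\end{theorem}

The study of \eqref{eq:Pfaff} with rough coefficients goes back to Hartman and Wintner \cite{HW}, who treated continuous $\Omega$. S.~Mardare reached $L^\infty$ and then $L^p$ with $p>n$ \cite{M03,M05,M07}. These results do not need antisymmetry. Litzinger's theorem uses it through the Coulomb gauge, as does the work of Li and Su \cite{LS} on weak Morrey spaces contained in $L^2$. For $L^2$ coefficients in any dimension, the local theorem had in fact been proved earlier by Auckly and Kapitanski \cite[Section~3.2]{AK}; see also \cite{Li}. For antisymmetric $\Omega$, the coefficients in all of these works belong to $X^{1,2}$.

The closest work we know that allows distributional coefficients is that of Stepanov and Trevisan \cite{ST}. They prove Frobenius theorems for systems driven by differentials of H\"older functions $g^i$, with involutivity expressed by Taylor expansions in the $g^i$. The exponent $2/3$ and the condition $\dd g^i\wedge\dd g^j=0$ occur there and in Z\"ust's theorem on maps that factor through trees \cite{Z}. The H\"older case of Theorem~\ref{thm:Pfaff} with $\beta=0$ is close to these results. Wenger and Young \cite{WY} showed that Z\"ust's exponent is sharp, and our counterexample for $s<2/3$ is built from their maps.

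The difficulty in Theorem~\ref{thm:Pfaff} is that mollification destroys \eqref{eq:Comp}. At the endpoint, the natural bound for the curvature of $\Omega_t$ is only $o(t^{-2/3})$ in $L^{3/2}$. However, the large part of this curvature is exact. We cancel it by adding a truncated commutator to $\Omega_t$, and obtain smooth forms whose curvature tends to zero in $L^1$. A radial gauge then gives approximate solutions. To make them converge, we divide out their oscillation by solving an ordinary differential equation in the scale $t$.

Several ingredients are adapted from other problems. The commutator estimate is of the type introduced by Constantin, E, and Titi \cite{CET} and applied to isometric embeddings in \cite{CDS}. The product $\dd\alpha\wedge\dd\alpha$ is a distributional Jacobian in the sense of Brezis and Nguyen \cite{BN}. The splitting \eqref{eq:X}, and its construction in the proof of part (ii), are modelled on the lifting of circle-valued maps in $W^{s,p}+W^{1,sp}$ by Bourgain and Brezis, Nguyen, and Mironescu \cite{BB,Ng,Mir}.

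As in \cite{M05,CGM,Lit}, a theorem on Pfaffian systems leads to a fundamental theorem of surface theory. A \emph{framed immersion of class $W^{1+s,p}_\loc$} is a locally Lipschitz map $\theta\colon U\to\R^{n+k}$ with orthonormal normal fields $\nu_1,\dots,\nu_k$ such that
\[
  \Phi=(\partial_1\theta,\dots,\partial_n\theta,\nu_1,\dots,\nu_k)\in W^{s,p}_\loc
\]
and $\det\Phi$ is locally bounded below by a positive constant. Its fundamental forms and normal connection are
\begin{equation}\label{eq:forms}
  a_{ij}=\partial_i\theta\cdot\partial_j\theta,\qquad
  b^\mu_{ij}=\partial_{ij}\theta\cdot\nu_\mu,\qquad
  c^\mu_{i\lambda}=\partial_i\nu_\lambda\cdot\nu_\mu .
\end{equation}
The last two belong to the space $\M$ of finite sums of products $uT$ with $u\in H^{1/2}_\loc\cap L^\infty_\loc$ and $T\in H^{-1/2}_\loc$. For a surface in $\R^3$, the normal is determined by $\theta$, and $c=0$.

\begin{theorem}\label{thm:FTST}
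Let $U$ and $(s,p)$ be as in Theorem~\ref{thm:Pfaff}. Let $(a_{ij})\in W^{s,p}_\loc\cap L^\infty_\loc$ be symmetric and positive definite, with locally bounded inverse $(a^{ij})$. Let $b^\mu_{ij}=b^\mu_{ji}$ and $c^\mu_{i\lambda}=-c^\lambda_{i\mu}$ belong to $\M$. Set
\begin{gather*}
  \Gamma^\ell_{ij}=\tfrac12a^{\ell r}(\partial_ia_{jr}+\partial_ja_{ir}-\partial_ra_{ij}),\qquad
  G=\begin{pmatrix}(a_{ij})&0\\0&I_k\end{pmatrix}^{1/2},\\
  \Gamma_i=\begin{pmatrix}(\Gamma^\ell_{ij})&(-a^{\ell r}b^\lambda_{ir})\\(b^\mu_{ij})&(c^\mu_{i\lambda})\end{pmatrix},\qquad
  \Omega_i=(G\Gamma_i-\partial_iG)G^{-1},
\end{gather*}
where $\ell,\mu$ index the rows and $j,\lambda$ the columns of $\Gamma_i$. If $\Omega$ lies in $X^{s,p}(U)$ and satisfies \eqref{eq:Comp}, then there is a framed immersion of class $W^{1+s,p}_\loc$ satisfying \eqref{eq:forms}, unique up to a proper isometry of $\R^{n+k}$. If $s>2/3$ or $p=3$, these two conditions on $\Omega$ are also necessary.
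\end{theorem}

Here \eqref{eq:Comp} is Cartan's form of the Gauss--Codazzi--Ricci equations. The surface theorem of \cite{Lit} is the case $n=2$, $k=1$, $(s,p)=(1,2)$. Below $W^{2,2}$, the results we know go from an immersion to its equations. Li, Pakzad, and Schikorra \cite{LPS} derive the Codazzi equations for isometric immersions of planar domains in $W^{1+s,2/s}$, $s\ge2/3$. Newell and Nguyen \cite{NN} derive the Gauss equation for $C^1\cap W^{1+2/3,3}$ isometric embeddings of smooth metrics. Theorem~\ref{thm:FTST} recovers the immersion from the equations at this level of regularity. We claim optimality of the exponents only for Pfaffian systems, since the forms in Theorem~\ref{thm:Sharp} need not come from fundamental forms.

Finally, our estimates show that the compatibility condition passes to weak limits. For $s=1$, results of this kind are in \cite{CL,Lit}.

\begin{theorem}\label{thm:Compact}
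Let $U$ and $(s,p)$ be as in Theorem~\ref{thm:Pfaff}(ii). Let $\Omega^j=\dd\alpha^j+\beta^j$ be solutions of \eqref{eq:Comp} of the form \eqref{eq:X}, with $\{\alpha^j\}$ bounded in $W^{s,p}_\loc$ and $\{\beta^j\}$ bounded in $L^{sp}_\loc$. Let $P^j$ be corresponding solutions of \eqref{eq:Pfaff}. Then, along a subsequence, $P^j\rightharpoonup P$ in $W^{s,p}_\loc(U,\SO(m))$ and $\Omega^j\to\Omega$ in $\D'(U)$, where $\Omega\in X^{s,p}(U)$ satisfies \eqref{eq:Comp} and $\dd P=P\Omega$.
\end{theorem}

Section~\ref{sec:Prelim} fixes notation and defines the products we need. Theorems~\ref{thm:Pfaff} and~\ref{thm:Sharp} are proved in Section~\ref{sec:Pfaff}, Theorem~\ref{thm:FTST} in Section~\ref{sec:FTST}, and Theorem~\ref{thm:Compact} in Section~\ref{sec:Compact}.

\section{Notations and Preliminaries}\label{sec:Prelim}

The letter $B$ denotes an open ball, and $B_r=B_r(0)$. Repeated indices are summed. Matrices carry the Euclidean norm, which is invariant under multiplication by orthogonal matrices. The curvature of a matrix-valued one-form $A$ is $F(A)=\dd A+A\wedge A$, that is, $F(A)_{ij}=\partial_iA_j-\partial_jA_i+[A_i,A_j]$. For smooth $A$ and smooth invertible $P$,
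\begin{equation}\label{eq:gauge}
  F\big((PA-\dd P)P^{-1}\big)=PF(A)P^{-1}.
\end{equation}

We write $\delta_hu=u(\cdot+h)-u$. For $0<\sigma<1$ and $1<r<\infty$, the seminorm of $W^{\sigma,r}(V)$ is
\[
  [u]_{\sigma,r,V}=\Big(\int_V\int_V\frac{\abs{u(y)-u(z)}^r}{\abs{y-z}^{n+\sigma r}}\,\dd y\,\dd z\Big)^{1/r},
\]
and we omit $V$ if $V=\R^n$. We also set $[u]_{1,r,V}=\norm{\nabla u}_{L^r(V)}$, $W^{0,r}=L^r$, $W^{-\sigma,r'}(\R^n)=W^{\sigma,r}(\R^n)^*$, and $H^{\pm1/2}=W^{\pm1/2,2}$. The following facts are standard \cite{Leo,Tri}.
\begin{enumerate}
\item[(a)] Poincar\'e's inequality holds in $W^{\sigma,r}(B)$. If $0<\tau<\sigma\le1$ and $1<q\le r$, then $[u]_{\tau,q,B}\le C[u]_{\sigma,r,B}$, and $W^{\sigma,r}(B)\subset W^{\tau,q}(B)$ compactly. An admissible pair has $p\ge2$, so $W^{s,p}_\loc\subset H^{1/2}_\loc\cap W^{1-s,p'}_\loc$.
\item[(b)] The space $W^{\sigma,r}_\loc\cap L^\infty_\loc$, $0<\sigma\le 1$, is an algebra and is stable under composition with smooth functions.
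\item[(c)] For $0<\sigma<1$ and $\omega(t)=\sup_{\abs h\le t}\norm{\delta_hu}_{L^r(\R^n)}$, the integral $\int_0^\infty(t^{-\sigma}\omega(t))^r\,\dd t/t$ is comparable to $[u]^r_{\sigma,r}$. In particular, $\omega(t)\le Ct^\sigma[u]_{\sigma,r}$.
\item[(d)] For $0<\sigma<1$, the map $\partial_j\colon W^{\sigma,r}(\R^n)\to W^{1-\sigma,r'}(\R^n)^*$ is bounded.
\end{enumerate}

Fix $\rho\in\D(B_1)$ with $\rho\ge0$ and $\int\rho=1$, and let $\rho_t=t^{-n}\rho(\cdot/t)$. We write $u_t=\rho_t*u$, $\dot u_t=\partial_tu_t$, and $D=(\nabla_x,\partial_t)$. Since the derivatives of $\rho_t$ have integral zero, in the notation of (c) we have
\begin{equation}\label{eq:moll}
  t\norm{Du_t}_{L^r}+t^2\norm{D^2u_t}_{L^r}\le C\omega(t).
\end{equation}
This also holds for $r=\infty$.

By (d), if $v\in W^{\sigma,r}_\loc$ and $w\in W^{1-\sigma,r'}_\loc$, then $\langle w\,\partial_jv,\varphi\rangle=\langle\partial_jv,w\varphi\rangle$ defines a distribution that depends continuously on $(v,w)$. It is the limit of $w_t\partial_jv_t$, so it does not depend on the choice of $(\sigma,r)$. Now let $(s,p)$ be admissible with $s<1$. For smooth matrix-valued $\alpha,\beta$ and $\Omega=\dd\alpha+\beta$,
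\begin{equation}\label{eq:product}
  \Omega\wedge\Omega=\tfrac12\dd[\alpha,\dd\alpha]+\dd\alpha\wedge\beta+\beta\wedge\dd\alpha+\beta\wedge\beta .
\end{equation}
The right-hand side is continuous, with values in $\D'$, on the spaces in \eqref{eq:X}. Hence the limit \eqref{eq:wedge} exists and is given by \eqref{eq:product}. It depends neither on $\rho$ nor on the splitting of $\Omega$.

To measure oscillation at scale $t$, let $N^{\sigma,r}_tu(x)=[u(x+t\,\cdot)]_{\sigma,r,B_2}$ for $0<\sigma<1$. For $u\in W^{\sigma,r}(\R^n)$, scaling and Fubini's theorem give
\begin{equation}\label{eq:N}
  \norm{N_t^{\sigma,r}u}_{L^r}^r\le Ct^{\sigma r}\iint_{\abs{y-z}<4t}\frac{\abs{u(y)-u(z)}^r}{\abs{y-z}^{n+\sigma r}}\,\dd y\,\dd z=o(t^{\sigma r})
\end{equation}
as $t\to0$. Put $q=\min\{p,3\}\in[2,3]$. Admissibility says precisely that $sq\ge2$. So for $u\in W^{s,p}(\R^n)$, H\"older's inequality yields
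\begin{equation}\label{eq:key}
  \int_B(N^{s,p}_tu)^q\,\dd x=o(t^2).
\end{equation}
Poincar\'e's inequality also gives
\begin{equation}\label{eq:osc}
  t^2\abs{\nabla u_t(x)}^2\le Ct^{-n}\int_{B_t(x)}\abs{u(y)-u_t(x)}^2\,\dd y\le C\big(N^{s,p}_tu(x)\big)^2 .
\end{equation}

\begin{lemma}\label{lem:comm}
Let $(s,p)$ be admissible with $s<1$, let $v\in W^{s,p}_\loc(\R^n)$ and $w\in W^{1-s,p'}_\loc(\R^n)$, and set $E=(w\,\partial_jv)_t-w_t\,\partial_jv_t$. Then, pointwise,
\[
  t\abs E+t^2\abs{\nabla E}\le C\,N^{s,p}_tv\;N^{1-s,p'}_tw .
\]
If $w\in W^{s,p}_\loc$, then moreover $N^{1-s,p'}_tw\le CN^{s,p}_tw$.
\end{lemma}

\begin{proof}
By scaling and translation, it suffices to consider $t=1$ and $x=0$. Adding constants to $v$ and $w$ does not change $E$, so we may assume that both have mean zero on $B_2$. Their norms on $B_2$ are then bounded by their seminorms. The values at $0$ of $(w\,\partial_jv)_1$ and its gradient are obtained by testing $w\,\partial_jv$ against fixed functions in $\D(B_1)$. By (d) and a cut-off, they are bounded by the product of the two norms. The same bound is clear for $w_1\partial_jv_1$ and its gradient. The last assertion is (a).
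\end{proof}

Let $\A=H^{1/2}_\loc\cap L^\infty_\loc$. For $u\in\A$ and $T\in H^{-1/2}_\loc$, we set $\langle uT,\varphi\rangle=\langle T,u\varphi\rangle$. Recall that $\M$ consists of finite sums of such products. The components of any $\Omega\in X^{s,p}$ lie in $H^{-1/2}_\loc\subset\M$. The next lemma justifies all computations below that are linear in $\M$.

\begin{lemma}\label{lem:module}
The rule $v\sum_\ell u_\ell T_\ell=\sum_\ell(vu_\ell)T_\ell$ makes $\M$ an $\A$-module. For $u,v\in\A$ we have $\partial_j(uv)=u\,\partial_jv+v\,\partial_ju$.
\end{lemma}

\begin{proof}
We must check that the rule is well defined. Suppose that $\sum u_\ell T_\ell=0$, and test with $v_t\varphi$, where $\varphi\in\D$. The functions $u_\ell v_t\varphi$ have a common compact support, are bounded in $H^{1/2}$, and converge in $L^2$ to $u_\ell v\varphi$. They therefore converge weakly in $H^{1/2}$, and $\sum(vu_\ell)T_\ell=0$. The product rule follows by letting $t\to0$ in the one for $u_tv_t$.
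\end{proof}

\begin{remark}\label{rem:intrinsic}
Suppose that $sp=2$ and $2/3\le s<1$. Then $X^{s,p}$ contains every $\so(m)$-valued $\Omega\in W^{s-1,p}_\loc$ with $\dd\Omega\in W^{-s,p'}_\loc$. Indeed, after a cut-off, take $\alpha=(1-\Delta)^{-1}\dd^*\Omega$ and $\beta=(1-\Delta)^{-1}(\Omega+\dd^*\dd\Omega)$. Then $\beta$ lies locally in $W^{1-s,p'}$ and in its dual $W^{s-1,p}$, hence in $L^2$. For $n=2$ this describes all of $X^{s,p}$, because $L^2\subset W^{s-1,p}$ by the Sobolev embedding. We do not use this remark in the proofs.
\end{remark}

\section{Pfaffian Systems with Coefficients in $X^{s,p}$}\label{sec:Pfaff}

We deduce Theorem~\ref{thm:Pfaff}(i) from the following local statement. When $s=1$, we always absorb $\dd\alpha$ into $\beta$ and take $\alpha=0$.

\begin{proposition}\label{prop:local}
Let $(s,p)$ be admissible, and let $\Omega=\dd\alpha+\beta$ be as in \eqref{eq:X}, with $\alpha$ and $\beta$ compactly supported in $\R^n$. Suppose that \eqref{eq:Comp} holds in a neighbourhood of $\bar B$. Then there is $P\in W^{s,p}(B,\SO(m))$ with $\dd P=P\Omega$ in $B$ and
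\begin{equation}\label{eq:apriori}
  [P]_{s,p,B}^p\le C(n,m,s,p)\big([\alpha]_{s,p}^p+\norm\beta_{L^{sp}}^{sp}\big).
\end{equation}
\end{proposition}

\subsection{Construction of approximate solutions}

We begin with an averaged form of the classical radial gauge.

\begin{lemma}\label{lem:radial}
For every smooth $\so(m)$-valued one-form $A$ on $\bar B$ there is a smooth $W\colon\bar B\to\SO(m)$ such that
\[
  \norm{\dd W-WA}_{L^1(B)}\le C(B)\norm{F(A)}_{L^1(B)} .
\]
\end{lemma}

\begin{proof}
For $y\in B$, define $W^y$ by $W^y(y)=I$ and by solving $\dd W^y=W^yA$ along each segment that starts at $y$. This is a smooth map into $\SO(m)$. The form $E=(W^yA-\dd W^y)(W^y)^{-1}$ satisfies $z^iE_i(y+z)=0$. Differentiating this identity, we find
\[
  \frac{\dd}{\dd\lambda}\big(\lambda E_j(y+\lambda z)\big)=\lambda z^iF(E)_{ij}(y+\lambda z).
\]
Since $\abs{F(E)}=\abs{F(A)}$ by \eqref{eq:gauge}, it follows that
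\[
  \abs{\dd W^y-W^yA}(x)\le C(B)\int_0^1\abs{F(A)}\big((1-\lambda)y+\lambda x\big)\,\dd\lambda .
\]
For fixed $\lambda$, the integral of $\abs{F(A)}((1-\lambda)y+\lambda x)$ over $B\times B$ is at most $2^n\abs B\,\norm{F(A)}_{L^1(B)}$. To see this, integrate first in $x$ if $\lambda\ge1/2$, and first in $y$ otherwise. Hence some $W^y$ satisfies the required bound.
\end{proof}

The next lemma is the only step of the existence proof that uses \eqref{eq:Comp}.

\begin{lemma}\label{lem:approx}
Under the hypotheses of Proposition~\ref{prop:local}, there are smooth maps $W(t)\colon\bar B\to\SO(m)$ such that $\dd W(t)-W(t)\Omega_t\to0$ in $L^1(B)$ as $t\to0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:radial}, it suffices to find smooth $\so(m)$-valued one-forms $\tilde R=\tilde R(t)$ with
\begin{equation}\label{eq:goal}
  \norm{\tilde R}_{L^2(B)}\to0,\qquad\norm{F(\Omega_t+\tilde R)}_{L^1(B)}\to0 .
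\end{equation}
For small $t$, mollifying \eqref{eq:Comp} gives $F(\Omega_t)=\Omega_t\wedge\Omega_t-(\Omega\wedge\Omega)_t$ on $B$. If $s=1$, this tends to zero in $L^1$, and we take $\tilde R=0$.

Let $s<1$. By \eqref{eq:product}, we have $F(\Omega_t)=-\dd R+E'+E''$ on $B$, where
\begin{align*}
  R&=\tfrac12\big([\alpha,\dd\alpha]_t-[\alpha_t,\dd\alpha_t]\big),\\
  E'&=\dd\alpha_t\wedge\beta_t+\beta_t\wedge\dd\alpha_t-(\dd\alpha\wedge\beta+\beta\wedge\dd\alpha)_t,\\
  E''&=\beta_t\wedge\beta_t-(\beta\wedge\beta)_t .
\end{align*}
The form $R$ is smooth and $\so(m)$-valued. Since $\beta\in L^2$, we have $E''\to0$ in $L^1$. By Lemma~\ref{lem:comm} and \eqref{eq:N},
\[
  \norm{E'}_{L^1}\le Ct^{-1}\norm{N^{s,p}_t\alpha}_{L^p}\norm{N_t^{1-s,p'}\beta}_{L^{p'}}=t^{-1}o(t^s)\,o(t^{1-s})\to0 .
\]
Write $N=N^{s,p}_t\alpha$. Lemma~\ref{lem:comm} and \eqref{eq:osc} give
\begin{equation}\label{eq:R}
  t\abs{\dd\alpha_t}\le CN,\qquad t\abs R+t^2\abs{\nabla R}\le CN^2 .
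\end{equation}

Adding $R$ to $\Omega_t$ would cancel $\dd R$, but \eqref{eq:key} does not control the quartic term $R\wedge R$. We therefore truncate. Fix a smooth compactly supported function $\chi$ on $\so(m)\otimes\wedge^1\R^n$ that equals $1$ on the unit ball, and set $\tilde R=\chi(tR)R$. Then $t\abs{\tilde R}\le C\min\{N^2,1\}$ and $\abs{\nabla\tilde R}\le C\abs{\nabla R}$. Moreover, $\tilde R=R$ on the open set $\{t\abs R<1\}$, and outside this set \eqref{eq:R} forces $N\ge c$ for a constant $c>0$. Since $2\le q\le3$, we obtain
\begin{align*}
  t^2\abs{\dd\tilde R-\dd R}&\le CN^2\mathbf 1_{\{N\ge c\}}\le CN^q,\\
  t^2\abs{\dd\alpha_t}\abs{\tilde R}&\le CN\min\{N^2,1\}\le CN^q,\\
  t^2\abs{\tilde R}^2&\le C\min\{N^4,1\}\le CN^q .
\end{align*}
By \eqref{eq:key}, the functions $\abs{\dd\tilde R-\dd R}$, $\abs{\dd\alpha_t}\abs{\tilde R}$, and $\abs{\tilde R}^2$ tend to zero in $L^1(B)$. So does $\abs{\beta_t}\abs{\tilde R}$, by the Cauchy--Schwarz inequality. Now \eqref{eq:goal} follows from
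\[
  F(\Omega_t+\tilde R)=E'+E''+(\dd\tilde R-\dd R)+\Omega_t\wedge\tilde R+\tilde R\wedge\Omega_t+\tilde R\wedge\tilde R .\qedhere
\]
\end{proof}

\subsection{Existence and uniqueness}

The maps $W(t)$ need not be bounded in $W^{1,1}$. We remove their oscillation by a rotation that depends only on $\alpha$.

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Let $\omega(t)=\sup_{\abs h\le t}\norm{\delta_h\alpha}_{L^p}$, so that $\omega(t)=O(t^s)$.

\emph{Step 1: a rotation in the scale variable.} For each $x$, solve
\[
  \partial_tQ=Q\dot\alpha_t\quad(t>0),\qquad Q(1)=I .
\]
Then $Q$ is a smooth map from $\R^n\times(0,\infty)$ to $\SO(m)$. Define $K(t)=(\dd Q-Q\,\dd\alpha_t)Q^{-1}$, where $\dd$ acts in $x$ only. We have
\[
  \partial_t\big((\dd Q)Q^{-1}\big)=Q(\dd\dot\alpha_t)Q^{-1},\qquad
  \partial_t\big(Q(\dd\alpha_t)Q^{-1}\big)=Q\big(\dd\dot\alpha_t+[\dot\alpha_t,\dd\alpha_t]\big)Q^{-1}.
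\]
The second derivatives cancel, and $\partial_tK=-Q[\dot\alpha_t,\dd\alpha_t]Q^{-1}$. Put $H(t)=\int_0^t\abs{D\alpha_\tau}^2\,\dd\tau$. By \eqref{eq:moll},
\begin{equation}\label{eq:H}
  \norm{H(t)}_{L^{p/2}}\le C\int_0^t\frac{\omega(\tau)^2}{\tau^2}\,\dd\tau=O(t^{2s-1}).
\end{equation}
Likewise $\int_0^t\abs{\dot\alpha_\tau}\,\dd\tau\in L^p$. Hence $Q(t)$ and $K(t)$ converge as $t\to0$, almost everywhere and in $L^1(B)$. The limit $Q(0)$ takes values in $\SO(m)$, and
\begin{equation}\label{eq:QK}
  \abs{K(t)-K(0)}\le CH(t),\qquad
  \norm{Q(t)-Q(0)}_{L^p}\le C\int_0^t\frac{\omega(\tau)}\tau\,\dd\tau=O(t^s).
\end{equation}

\emph{Step 2: compactness.} Let $S(t)=W(t)Q(t)^{-1}$, with $W(t)$ from Lemma~\ref{lem:approx}. Up to errors that tend to zero in $L^1(B)$,
\[
  \dd S(t)=S(t)\big(Q\Omega_t-\dd Q\big)Q^{-1}=S(t)\big(Q(t)\beta_tQ(t)^{-1}-K(t)\big).
\]
The last bracket converges in $L^1(B)$, so $S(t)$ is bounded in $W^{1,1}(B)$. By Rellich's theorem, along a sequence $t\to0$ it converges almost everywhere to a map $S\colon B\to\SO(m)$. In the limit,
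\[
  \dd S=S\big(Q(0)\beta Q(0)^{-1}-K(0)\big)\in L^1(B).
\]
We define $P=SQ(0)$, and $Z(t)=SQ(t)\in W^{1,1}(B,\SO(m))$ for $t>0$. Since $\dd Q=Q\,\dd\alpha_t+KQ$,
\begin{equation}\label{eq:Z}
  \dd Z(t)=Z(t)\,\dd\alpha_t+S\big(Q(0)\beta Q(0)^{-1}+K(t)-K(0)\big)Q(t).
\end{equation}
If $s=1$, then $Q=I$, $K=0$, and $\dd P=P\beta$, which proves the proposition. From now on let $s<1$.

\emph{Step 3: the estimate.} By \eqref{eq:QK} and \eqref{eq:Z},
\begin{equation}\label{eq:gradZ}
  \abs{\nabla Z(t)}\le C\big(\abs{\nabla\alpha_t}+H(t)+\abs\beta\big).
\end{equation}
Let $h=te$ with $\abs e=1$, and let $M_e(x)=\sup_{\tau>0}\tau^{-1}\int_0^\tau\abs\beta(x+\lambda e)\,\dd\lambda$. The one-dimensional maximal inequality gives $\norm{M_e}_{L^{sp}}\le C\norm\beta_{L^{sp}}$, uniformly in $e$. We integrate \eqref{eq:gradZ} along segments and use that $Z(t)$ is bounded. As $\min\{1,\xi\}\le\xi^{1/2}$, for almost every $x\in B\cap(B-h)$ we get
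\begin{multline*}
  \abs{\delta_hZ(t)(x)}\le Ct\int_0^1\abs{\nabla\alpha_t}(x+\lambda h)\,\dd\lambda\\
  +C\Big(t\int_0^1H(t)(x+\lambda h)\,\dd\lambda\Big)^{1/2}+C\min\{1,tM_e(x)\}.
\end{multline*}
Also $\abs{P-Z(t)}=\abs{Q(0)-Q(t)}$. Thus \eqref{eq:moll}, \eqref{eq:H}, and \eqref{eq:QK} show that $\norm{\delta_hP}_{L^p(B\cap(B-h))}$ is at most a constant times
\[
  \omega(t)+\int_0^t\frac{\omega(\tau)}{\tau}\,\dd\tau
  +\Big(t\int_0^t\frac{\omega(\tau)^2}{\tau^2}\,\dd\tau\Big)^{1/2}
  +\big\lVert\min\{1,tM_e\}\big\rVert_{L^p}.
\]
To bound $[P]^p_{s,p,B}$, we integrate the $p$-th power against $t^{-1-sp}\,\dd t\,\dd e$. We use Hardy's inequality
\[
  \int_0^\infty\Big(t^{-a}\int_0^tf(\tau)\frac{\dd\tau}\tau\Big)^r\frac{\dd t}t
  \le a^{-r}\int_0^\infty\big(t^{-a}f(t)\big)^r\frac{\dd t}t\qquad(a>0,\ r\ge1,\ f\ge0)
\]
with $(a,r,f)=(s,p,\omega)$ for the second term and $(2s-1,p/2,\omega^2/t)$ for the third. By (c), the first three terms contribute at most $C[\alpha]_{s,p}^p$. For the last one,
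\[
  \int_0^\infty\min\{1,tM_e\}^p\,t^{-1-sp}\,\dd t=CM_e^{sp}.
\]
This proves \eqref{eq:apriori}.

\emph{Step 4: the equation.} Let $t\to0$ in \eqref{eq:Z}. The left-hand side tends to $\dd P$ in $\D'(B)$, and the last term tends to $P\beta$ in $L^1(B)$. By \eqref{eq:moll} and \eqref{eq:QK},
\[
  \norm{(Z(t)-P)\,\dd\alpha_t}_{L^{p/2}(B)}=O(t^{2s-1})\to0 .
\]
Finally, $P\in H^{1/2}(B)$ by Step 3, and $\alpha_t\to\alpha$ in $H^{1/2}_\loc$. Hence $P\,\dd\alpha_t\to P\,\dd\alpha$ in $\D'(B)$, and $\dd P=P\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Pfaff}(i)]
Let $P_0,P_1\in H^{1/2}_\loc$ be $\SO(m)$-valued solutions on a connected open set. By Lemma~\ref{lem:module},
\[
  \dd(P_0P_1^T)=P_0(\Omega+\Omega^T)P_1^T=0 .
\]
So $P_0=CP_1$ with a constant $C\in\SO(m)$.

For a ball $B\cc U$, multiply $\alpha$ and $\beta$ by a cut-off function equal to $1$ near $\bar B$. Proposition~\ref{prop:local} then gives a solution in $W^{s,p}(B,\SO(m))$. By uniqueness, the germs of solutions form a covering space of $U$ whose fibre is $\SO(m)$ with the discrete topology. Since $U$ is simply connected, this covering has a section, which is a global solution.
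\end{proof}

\subsection{Necessity of the hypotheses}

We use the following elementary estimate. Let $0<\sigma<1$, and let $f(t)$, $0<t<1$, be smooth functions on $\R^n$ with $\norm{f(t)}_{L^r}+t\norm{\nabla f(t)}_{L^r}\le t^{\sigma-1}\kappa(t)$. Then
\begin{equation}\label{eq:synth}
  \Big\lVert\int_0^\tau f(t)\,\dd t\Big\rVert_{W^{\sigma,r}}^r\le C\int_0^\tau\kappa(t)^r\,\frac{\dd t}t,\qquad0<\tau\le1 .
\end{equation}
Indeed, the $L^r$ norm is bounded by H\"older's inequality, and
\[
  \abs h^{-\sigma}\Big\lVert\delta_h\int_0^\tau f(t)\,\dd t\Big\rVert_{L^r}
  \le2\int_0^\tau\min\big\{(t/\abs h)^{\sigma},(\abs h/t)^{1-\sigma}\big\}\,\kappa(t)\,\frac{\dd t}t .
\]
Young's convolution inequality on the multiplicative group $(0,\infty)$ now gives \eqref{eq:synth}.

\begin{proof}[Proof of Theorem~\ref{thm:Pfaff}(ii)]
By Lemma~\ref{lem:module}, $\Omega=P^T\dd P$ is antisymmetric and $P\Omega=\dd P$. If $s=1$, then $\Omega\in L^p_\loc$ and $\dd\Omega=\dd P^T\wedge\dd P=-\Omega\wedge\Omega$. So let $s<1$.

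\emph{Step 1: the splitting.} Fix $B\cc U$, and let $u\in W^{s,p}\cap L^\infty(\R^n)$ have compact support and equal $P$ near $\bar B$. For $0<t\le1$, put $w(t)=t\abs{Du_t}+t^2\abs{D^2u_t}$. These functions are uniformly bounded and are supported in a fixed ball. By \eqref{eq:moll} and (c),
\begin{equation}\label{eq:w}
  \norm{w(t)}_{L^p}\le Ct^s,\qquad J:=\int_0^1\big(t^{-s}w(t)\big)^p\,\frac{\dd t}t\in L^1(\R^n).
\end{equation}
We have $\partial_t(u_t^T\dd u_t)=\dd g(t)+f(t)$, where
\[
  g(t)=u_t^T\dot u_t,\qquad f(t)=\dot u_t^T\,\dd u_t-(\dd u_t^T)\,\dot u_t ,
\]
and these satisfy
\begin{equation}\label{eq:fg}
  t\abs g+t^2\abs{\nabla g}\le Cw,\qquad t^2\abs f+t^3\abs{\nabla f}\le Cw^2 .
\end{equation}
Consequently $u_\tau^T\dd u_\tau=\dd\alpha(\tau)+\beta(\tau)$, with
\[
  \alpha(\tau)=-\int_\tau^1g(t)\,\dd t,\qquad\beta(\tau)=u_1^T\dd u_1-\int_\tau^1f(t)\,\dd t .
\]
We claim that these converge, as $\tau\to0$, in the spaces of \eqref{eq:X}.

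For $\alpha(\tau)$ in $W^{s,p}$, apply \eqref{eq:synth} with $\kappa=Ct^{-s}\norm w_{L^p}$. For $\beta(\tau)$ in $W^{1-s,p'}$, apply it with $\kappa=Ct^{s-2}\norm{w^2}_{L^{p'}}$. If $p\le3$, then $2p'\ge p$, while $sp\ge2$ means $(2-s)p'\le sp$. Hence $\kappa^{p'}\le Ct^{-sp}\norm w_{L^p}^p$. If $p>3$, then $2p'<p$, so $\kappa\le Ct^{3s-2}$, and $s>2/3$ by assumption. In both cases $\int_0^1\kappa^{p'}\,\dd t/t<\infty$. Finally, for every $\lambda>0$, splitting the integral at $t=\lambda$ and using H\"older's inequality gives
\[
  \int_0^1\abs{f(t)}\,\dd t\le C\int_0^1\frac{w(t)^2}{t^2}\,\dd t\le C\big(\lambda^{2s-1}J^{2/p}+\lambda^{-1}\big).
\]
The choice $\lambda=J^{-1/(sp)}$ bounds this by $CJ^{1/(sp)}\in L^{sp}$. By dominated convergence, $\beta(\tau)$ converges in $L^{sp}$. This proves the claim.

The limits $\alpha,\beta$ satisfy $\Omega=\dd\alpha+\beta$ on $B$, and so do their antisymmetric parts. For $\eta\in\D(B)$ we have $\eta\Omega=\dd(\eta\alpha)+(\eta\beta-\alpha\,\dd\eta)$, which is again of the form \eqref{eq:X} by (a). A partition of unity shows that $\Omega\in X^{s,p}(U)$.

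\emph{Step 2: the compatibility condition.} Write $v=u_\tau$. By Step 1 and the continuity of \eqref{eq:product}, $F(v^T\dd v)\to\dd\Omega+\Omega\wedge\Omega$ in $\D'(B)$. On the other hand,
\[
  F(v^T\dd v)=\dd v^T\wedge(I-vv^T)\,\dd v+\dd(v^Tv)\wedge v^T\dd v .
\]
For $x\in B$ and small $\tau$, the orthogonality of $u$ near $\bar B$ gives
\[
  I-v^Tv(x)=\int\rho_\tau(x-y)\,\big(u(y)-v(x)\big)^T\big(u(y)-v(x)\big)\,\dd y ,
\]
and similarly for $I-vv^T$. When we differentiate in $x$, the terms containing $\nabla v(x)$ vanish, because $\int\rho_\tau(x-y)(u(y)-v(x))\,\dd y=0$. Let $N=\min\{1,N^{s,p}_\tau u\}$. By \eqref{eq:osc} and the boundedness of $u$,
\[
  \tau\abs{\dd v}\le CN,\qquad\abs{I-vv^T}+\tau\abs{\dd(v^Tv)}\le CN^2 .
\]
Thus $\abs{F(v^T\dd v)}\le C\tau^{-2}N^3\le C\tau^{-2}N^q$, which tends to zero in $L^1(B)$ by \eqref{eq:key}.
\end{proof}

\begin{remark}\label{rem:Holder}
Let $2/3<\gamma<1$. Then $P\mapsto P^{-1}\dd P$ maps $C^{0,\gamma}_\loc(U,\SO(m))$ onto the solutions $\Omega=\dd\alpha+\beta$ of \eqref{eq:Comp} with $\so(m)$-valued $\alpha\in C^{0,\gamma}_\loc$ and $\beta\in C^{0,2\gamma-1}_\loc$. Indeed, such forms lie in $X^{2/3,3}$. In the proof of Proposition~\ref{prop:local} we then have $\abs{D\alpha_t}\le Ct^{\gamma-1}$. For bounded $t$ this gives $\abs{P-Z(t)}\le Ct^\gamma$ and, by \eqref{eq:gradZ}, $\abs{\nabla Z(t)}\le Ct^{\gamma-1}$. Hence $P\in C^{0,\gamma}$. Conversely, if $P\in C^{0,\gamma}_\loc$, then $w\le Ct^\gamma$ in \eqref{eq:fg}. Integrating in $t$ gives $\abs{\delta_h\alpha}\le C\abs h^\gamma$ and $\abs{\delta_h\beta}\le C\abs h^{2\gamma-1}$.
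\end{remark}

\subsection{Optimality of the exponents}

Let $\mathbb H$ be the Heisenberg group, that is, $\R^3$ with the product $yz=(y_1+z_1,y_2+z_2,y_3+z_3+y_1z_2)$. Its Carnot--Carath\'eodory distance between $y$ and $z$ is comparable to
\[
  \abs{z_1-y_1}+\abs{z_2-y_2}+\abs{z_3-y_3-y_1(z_2-y_2)}^{1/2}.
\]
A smooth closed curve $\zeta$ with $\dd\zeta_3=\zeta_1\,\dd\zeta_2$ is Lipschitz for this distance.

\begin{lemma}[Wenger and Young \cite{WY}, Theorem 1.1]\label{lem:WY}
Let $0<\gamma<2/3$. Every $\gamma$-H\"older map from a subset of $\R^2$ to $\mathbb H$ has a $\gamma$-H\"older extension $\R^2\to\mathbb H$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:Sharp}]
Since $\so(3)\subset\so(m)$, it suffices to construct an $\so(3)$-valued form. Consider the closed polygon in $\R^2$ that starts at the origin and has the successive edges
\[
  e_1,\ e_2,\ -e_1,\ -e_2,\ -e_1,\ e_2,\ e_1,\ -e_2 .
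\]
Parametrize it smoothly by $(\zeta_1,\zeta_2)\colon S^1\to\R^2$, pausing at the corners. It bounds two unit squares with opposite orientations, so $\oint\zeta_1\,\dd\zeta_2=0$. Hence there is a smooth $\zeta_3\colon S^1\to\R$ with $\dd\zeta_3=\zeta_1\,\dd\zeta_2$.

We construct $f\colon\R^2\to\R^3$ with $f(x)=\zeta(x/\abs x)$ for $\abs x\ge1$ and regard it as a function on $\R^n$. It will satisfy $f_1,f_2\in W^{s,p}_\loc$ and
\begin{equation}\label{eq:horizontal}
  \dd(f_3)_t-(f_1)_t\,\dd(f_2)_t\to0\quad\text{in }L^1_\loc .
\end{equation}

If $sp<2$, take $f(x)=\zeta(x/\abs x)$ for all $x\ne0$. The bounds $\abs{\nabla f}\le C/\abs x$ and $\abs{\delta_hf}\le C\min\{1,\abs h/\abs x\}$ show that $f\in W^{s,p}_\loc\cap W^{1,1}_\loc$. Since $f$ is bounded and $\dd f_3=f_1\,\dd f_2$ almost everywhere, \eqref{eq:horizontal} holds.

If $s<2/3$, choose $\gamma$ with $\max\{s,1/2\}<\gamma<2/3$. The map $\zeta(x/\abs x)$ from $\{\abs x\ge1\}$ to $\mathbb H$ is bounded and Lipschitz. Let $f$ be a $\gamma$-H\"older extension given by Lemma~\ref{lem:WY}. Then $f_1,f_2\in C^{0,\gamma}\subset W^{s,p}_\loc$ and $\abs{\delta_hf_3-f_1\,\delta_hf_2}\le C\abs h^{2\gamma}$. Integrating against $\nabla\rho_t(-h)$ gives $\abs{\dd(f_3)_t-f_1\,\dd(f_2)_t}\le Ct^{2\gamma-1}$. The same bound holds for $(f_1-(f_1)_t)\,\dd(f_2)_t$, and \eqref{eq:horizontal} follows.

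Let $J_i\in\SO(3)$ be the rotation by $\pi/2$ about $e_i$, and write $J_i=\exp L_i$ with $L_i\in\so(3)$. Set $\alpha=f_1L_1+f_2L_2$ and $\Omega=\dd\alpha$. Applying $\dd$ to \eqref{eq:horizontal}, we obtain
\[
  \Omega_t\wedge\Omega_t=[L_1,L_2]\,\dd(f_1)_t\wedge\dd(f_2)_t\to0\quad\text{in }\D'(\R^n).
\]
In $V$ the form $\Omega$ is smooth, so any bounded solution $P$ of \eqref{eq:Pfaff} is smooth there. Follow $P$ once around the circle of radius $2$ in the $(x_1,x_2)$-plane. Along the arc that corresponds to an edge $\pm e_i$, it is multiplied on the right by $J_i^{\pm1}$. The total factor is
\[
  (J_1J_2J_1^{-1})J_2^{-1}(J_1^{-1}J_2J_1)J_2^{-1}=(J_3J_2^{-1}J_3^{-1})J_2^{-1}=J_1J_2^{-1}\ne I .
\]
As $P$ returns to its initial value, it cannot be invertible.
\end{proof}

\section{Application to the Fundamental Theorem of Surface Theory}\label{sec:FTST}

We follow the scheme of Ciarlet, Gratie, and C.~Mardare \cite{CGM}, also used in \cite{Lit}, in which $P$ is the rotation in the polar factorization $\Phi=PG$. Every product below has at most one factor outside $\A$, so Lemma~\ref{lem:module} applies.

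\subsection{Antisymmetry of the coefficients}

By (b), the entries of $(a^{ij})$, $G$, and $G^{-1}$ lie in $W^{s,p}_\loc\cap L^\infty_\loc\subset\A$. Thus $\Gamma_i$ and $\Omega_i$ are well defined, with entries in $\M$. The symmetries of $b$ and $c$ and the formula for $\Gamma^\ell_{ij}$ give
\begin{equation}\label{eq:LC}
  G^2\Gamma_i+\Gamma_i^TG^2=\partial_i(G^2),\qquad\Gamma_ie_j=\Gamma_je_i\qquad(1\le i,j\le n).
\end{equation}
The first identity implies
\[
  G(\Omega_i+\Omega_i^T)G=G^2\Gamma_i+\Gamma_i^TG^2-G\,\partial_iG-(\partial_iG)G=0 ,
\]
so $\Omega$ is antisymmetric.

A solution $(\Gamma_i)$ of \eqref{eq:LC} with entries in $\M$ is determined by its last $k$ rows. To see this, let $T_i$ be $G^2$ times the difference of two solutions with the same last $k$ rows. It is antisymmetric, so it vanishes outside the upper left $n\times n$ block. There $(T_i)_{\ell j}$ is antisymmetric in $\ell,j$ and symmetric in $i,j$, and is therefore zero.

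For smooth data, \eqref{eq:gauge} gives $F(\Omega)=GF(\Gamma)G^{-1}$, and the blocks of $F(\Gamma)=0$ are the Gauss, Codazzi, and Ricci equations. For rough data, we take \eqref{eq:Comp} as their weak formulation.

\subsection{Recovery of the immersion}

\begin{proof}[Proof of Theorem~\ref{thm:FTST}]
Let $P\in W^{s,p}_\loc(U,\SO(n+k))$ be given by Theorem~\ref{thm:Pfaff}(i), and set $\Phi=PG\in W^{s,p}_\loc\cap L^\infty_\loc$. Then
\[
  \partial_i\Phi=P(\Omega_iG+\partial_iG)=\Phi\Gamma_i .
\]
By \eqref{eq:LC}, $\partial_i(\Phi e_j)=\partial_j(\Phi e_i)$ for $i,j\le n$. On a simply connected domain, a closed one-form with locally bounded coefficients is the differential of a locally Lipschitz function (see, e.g., \cite{M07}). Hence there is $\theta$ with $\partial_j\theta=\Phi e_j$. Let $\nu_\mu=\Phi e_{n+\mu}$. Since $\Phi^T\Phi=G^2$ and $\det\Phi=\det G$, this is a framed immersion of class $W^{1+s,p}_\loc$ with first fundamental form $(a_{ij})$. The last $k$ rows of $\Phi^T\partial_i\Phi=G^2\Gamma_i$ are the other two identities in \eqref{eq:forms}.

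Conversely, let $\Phi$ be the frame of any framed immersion of class $W^{1+s,p}_\loc$ that satisfies \eqref{eq:forms}. Then $\Phi^T\Phi=G^2$, so $P=\Phi G^{-1}\in W^{s,p}_\loc(U,\SO(n+k))$. The matrices $\Phi^{-1}\partial_i\Phi=G^{-2}\Phi^T\partial_i\Phi$ satisfy \eqref{eq:LC} and have the same last $k$ rows as $\Gamma_i$. They therefore equal $\Gamma_i$, and it follows that $\dd P=P\Omega$.

If $\Omega$ satisfies the hypotheses of the theorem, then Theorem~\ref{thm:Pfaff}(i) determines $P$, and hence $\Phi$, up to a constant rotation. This proves uniqueness up to proper isometries. The necessity statement is Theorem~\ref{thm:Pfaff}(ii) applied to $P$.
\end{proof}

If $(a_{ij})\in C^{0,\gamma}_\loc$ and $\Omega$ is as in Remark~\ref{rem:Holder}, the same proof gives $\theta\in C^{1,\gamma}_\loc$.

\section{A Weak Compactness Theorem in the Class $X^{s,p}$}\label{sec:Compact}

Theorem~\ref{thm:Compact} assumes no bound on $\beta^j$ in $W^{1-s,p'}_\loc$ when $s<1$, so one cannot pass to the limit in \eqref{eq:product} term by term. We use instead that this norm does not appear in \eqref{eq:apriori}.

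\begin{proof}[Proof of Theorem~\ref{thm:Compact}]
On a ball $B\cc U$, the map $P^j$ differs by a constant rotation from the solution given by Proposition~\ref{prop:local}, applied with a cut-off function independent of $j$. By \eqref{eq:apriori}, $\{P^j\}$ is bounded in $W^{s,p}(B)$. By (a) and a diagonal argument, a subsequence converges to some $P$ weakly in $W^{s,p}_\loc$, strongly in $H^{1/2}_\loc$, and almost everywhere. In particular, $P$ takes values in $\SO(m)$. By (d),
\[
  \Omega^j=(P^j)^T\dd P^j\to P^T\dd P=:\Omega\quad\text{in }\D'(U).
\]
Theorem~\ref{thm:Pfaff}(ii) shows that $\Omega$ lies in $X^{s,p}(U)$, satisfies \eqref{eq:Comp}, and obeys $\dd P=P\Omega$.
\end{proof}

\end{document}
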